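\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url,geometry}
\title[The least nonresidue in a sumset]{The least nonresidue in a sumset and a problem of Erd\H{o}s and Moser}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\yy}{\mathbf{y}}
\DeclareMathOperator{\ord}{ord}
\begin{document}
\renewcommand{\labelenumi}{\rm(\alph{enumi})}

\begin{abstract}
For an integer $D$, let $n_D$ be the least odd prime $p$ with $(\frac Dp)=-1$. The generalized Riemann hypothesis gives $n_D\ll(\log N)^2$ for nonsquare $D$ with $|D|\le N$. We prove unconditionally that the exponent $2$ can be lowered on average over an \emph{arbitrary} sumset. If $\A,\B\subset[-N,N]$ each contain at least $\exp((\log N)^\epsilon)$ integers, then $n_{a+b}\le(\log N)^{3/2+\epsilon}$ for almost all $(a,b)\in\A\times\B$. For sets of size at least $N^{1/3+\epsilon}$ the bound becomes $6\log N$, which is sharp up to the constant.

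The same method applies to two old questions about squares. A subset of $\{1,\dots,N\}$ in which any two elements sum to a square has $O_\epsilon((\log N)^{1/2+\epsilon})$ elements, and a Diophantine tuple with the property $D(n)$ has $O_\epsilon((\log 2|n|)^{1/2+\epsilon})$ elements. The classical exponent in both problems is~$1$.
\end{abstract}
\maketitle

\section{Introduction}
Write $n_\chi$ for the first positive integer at which a nonprincipal Dirichlet character $\chi$ modulo $q$ takes a value other than $0$ and $1$. Ankeny~\cite{ankeny} showed that the generalized Riemann hypothesis (GRH) implies $n_\chi\ll\log^2q$. The zero-free half-plane obtained in~\cite{openai} now bounds $n_\chi$ by a fixed power of $\log q$ with no hypothesis, and a proof of GRH for Dirichlet $L$-functions has been announced (see~\cite[\S1]{sono}). The expected bound is $(\log q)^{1+o(1)}$, however, and even under GRH no exponent below $2$ is known for quadratic characters.

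Averages are better understood. Erd\H{o}s~\cite{erdos} determined the mean value of the least quadratic nonresidue modulo a prime. Pollack~\cite{pollack} did the same for all real primitive characters, and Martin and Pollack~\cite{MP} for all characters and for cubic fields. Each of these proofs needs the family to be well distributed at the small primes, and needs a pointwise bound to dispose of rare exceptions. (The pointwise bound that Martin and Pollack lacked for some of their questions on cubic fields is now available; see~\cite{liu,FSW}.)

Here we give up the first requirement. We average over an arbitrary sumset, which may be very sparse and may lie in a single class modulo every small prime, and we obtain an exponent smaller than Ankeny's. For an integer $D$, let $n_D$ be the least odd prime $p$ with $(\frac Dp)=-1$, and put $n_D=\infty$ if $D$ is a square. For nonsquare $D$ we have $n_D=n_\chi$ with $\chi=(\frac{4D}{\cdot})$.

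\begin{thm}\label{thm:main}
Fix $0<\epsilon\le\frac12$, let $N$ be sufficiently large, and let $\A$ and $\B$ be sets of integers in $[-N,N]$. For all but a proportion $\exp(-(\log N)^{\epsilon/4})$ of the pairs $(a,b)\in\A\times\B$, we have
\begin{enumerate}
\item $n_{a+b}\le(\log N)^{3/2+\epsilon}$, provided that $\#\A,\#\B\ge\exp((\log N)^\epsilon)$;
\item $n_{a+b}\le6\log N$, provided that $\#\A,\#\B\ge N^{1/3+\epsilon}$.
\end{enumerate}
\end{thm}

The exceptional pairs are rare enough that they do not affect the mean.

\begin{cor}\label{cor:mean}
The average of $n_{a+b}$, taken over the pairs $(a,b)\in\A\times\B$ for which $a+b$ is not a square, is at most $(\log N)^{3/2+\epsilon}+o(1)$ in case {\rm(a)} and at most $6\log N+o(1)$ in case {\rm(b)}.
\end{cor}

\begin{rmk}
The order of magnitude in (b) cannot be reduced. If $\A$ and $\B$ both consist of the multiples of $\prod_{p\le\frac12\log N}p$, then they have $N^{1/2+o(1)}$ elements, and $n_{a+b}>\frac12\log N$ for every pair.
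\end{rmk}

The extreme case, in which every sum is a perfect square, is the subject of another problem of Erd\H{o}s. He and Moser asked how large a set of integers can be if the sum of any two distinct elements is a square. Rivat, S\'ark\"ozy, and Stewart~\cite{RSS} proved that such a subset of $\{1,\dots,N\}$ has $O(\log N)$ elements; for the version with two sets see~\cite{gyarmati,EW}. The multiplicative analogue goes back to Diophantus. A set of positive integers has the \emph{property $D(n)$}, where $n\neq0$, if $ab+n$ is a square for any two distinct elements $a,b$. Dujella~\cite{dujella} bounded the size of such a set by $O(\log2|n|)$. The constant has since been improved (see for instance~\cite{BM}), and G\"ulo\u{g}lu and Murty~\cite{GM} obtained an arbitrarily small power of the logarithm from the Paley graph conjecture.

Our second theorem covers both problems. We call
\begin{equation}\label{eq:F}
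F(x,y)=(u_1x+u_2)y+(v_1x+v_2)
\end{equation}
a \emph{bilinear polynomial}, with determinant $u_1v_2-u_2v_1$. Thus $x+y$ has determinant $-1$ and $xy+n$ has determinant~$n$.

\begin{thm}\label{thm:powers}
Fix an integer $h\ge2$ and $\epsilon>0$, and let $N$ be sufficiently large. Let $F$ be a bilinear polynomial with nonzero determinant and integer coefficients in $[-N,N]$. Let $\A,\B\subset[-N,N]$ be sets of at least $(\log N)^\epsilon$ integers each. If $F(a,b)$ is a perfect $h$th power for all $(a,b)\in\A\times\B$, then
\[
\#\A\cdot\#\B<(\log N)^{1+\epsilon}.
\]
\end{thm}

\begin{cor}\label{cor:EM}
Let $\epsilon>0$.
\begin{enumerate}
\item If $N\ge2$ and the sum of any two distinct elements of $\A\subset\{1,\dots,N\}$ is a square, then $\#\A\ll_\epsilon(\log N)^{1/2+\epsilon}$.
\item If $n\ne0$ and $\A$ has the property $D(n)$, then $\#\A\ll_\epsilon(\log2|n|)^{1/2+\epsilon}$.
\end{enumerate}
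\end{cor}

The classical proofs combine Gallagher's larger sieve~\cite{gallagher} with Vinogradov's bound for bilinear character sums, which finds a nonresidue in $A+B$ once $A,B\subset\F_p$ have more than about $p^{1/2}$ elements. Hanson and Petridis~\cite{HP} improved the constant in this threshold by Stepanov's method~\cite{stepanov}, and the square-root barrier itself was broken very recently in~\cite{paley}. We need an estimate that works down to $p^{1/3+\epsilon}$, allows sets of unequal size, and tolerates exceptions (Proposition~\ref{prop:local}). We prove it from the beginning and use nothing from~\cite{paley}. The results that we claim as new are the statements about integers above.

The proof of Proposition~\ref{prop:local} uses polynomial weights as in~\cite{HP} and a determinant in the manner of St\"ohr and Voloch~\cite{SV}. The main work is to show that the determinant does not vanish. For this we combine Fuchs's indicial equation with a Wronskian count of the kind used by Guruswami and Kopparty~\cite{GK}; a related multiplicity estimate drives Lewko's incidence theorem~\cite{lewko}. A single prime is only guaranteed to eliminate a small proportion of the pairs $(a,b)$, and different primes need not act independently. To reach almost all pairs in Theorem~\ref{thm:main}, we choose each prime in terms of the residues of $a$ and $b$ modulo the earlier ones, as in a communication protocol. The half-plane of~\cite{openai} is used only for Corollary~\ref{cor:mean}.

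\subsection*{Notation} The letter $p$ always denotes a prime. We put $K=\F_p(x)$ and $\partial=d/dx$, and write $(\theta)_l=\theta(\theta-1)\cdots(\theta-l+1)$. Bold letters are tuples, and $\yy^\ii$ is the monomial with exponent tuple $\ii$. Degree bounds in several variables $y_i$ apply to each variable separately. Zero is never counted as a nonresidue.

\section{Differential operators that annihilate products of powers}\label{sec:zero}

Throughout this section, $B_1,B_2,\dots,B_k$ are pairwise disjoint subsets of $\F_p$ with $m$ elements each, and $\lambda_1,\dots,\lambda_k$ are integers in $[\Lambda,p-\Lambda]$, where $\Lambda\ge1$. For $\bb\in B_1\times\dots\times B_k$, put
\[
f_\bb=\prod_{i=1}^k(x+b_i),\qquad g_\bb=\prod_{i=1}^k(x+b_i)^{\lambda_i}.
\]
An \emph{operator of type $(J,E)$}, where $J$ and $E$ are positive integers, is an expression
\[
\Lo=\sum_{l<J}c_l\,\partial^l,\qquad c_l\in K[y_2,\dots,y_k]\text{ of degree less than }E.
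\]
Note that $y_1$ does not occur. We call $\Lo$ an \emph{annihilator on $k$ factors} if some $c_l$ is nonzero and, for every $\bb$, the operator obtained by setting $y_i=b_i$ kills $g_\bb$. Equivalently, an annihilator is a nontrivial $K$-linear relation among the $JE^{k-1}$ rows of the matrix
\[
M_k(J,E)=\Big(b_2^{i_2}\cdots b_k^{i_k}\,f_\bb^{\,J}\,g_\bb^{-1}\,\partial^lg_\bb\Big),
\]
whose rows are indexed by $l<J$ and $i_2,\dots,i_k<E$ and whose columns are indexed by $\bb$. The entries of this matrix are polynomials in $x$ of degree at most $kJ$.

Annihilators certainly exist when $JE^{k-1}>m^k$. Our aim is a converse, which we prove by removing one factor at a time. The first step is to control the degree in $x$.

\begin{lem}\label{lem:degree}
If there is an annihilator of type $(J,E)$ on $k$ factors, then there is one of type $(2J,2E)$ whose coefficients lie in $\F_p[x,y_2,\dots,y_k]$ and have degree less than $k2^{k+1}J$ in $x$.
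\end{lem}

\begin{proof}
Let $\Lo$ be the given annihilator. If $\mathcal K$ is any nonzero operator of type $(J,E)$, then $\mathcal K\Lo$ is nonzero (multiply the leading coefficients) and is an annihilator of type $(2J,2E)$. Hence $M_k(2J,2E)$, which has $R=2^kJE^{k-1}$ rows, has rank at most $(1-2^{-k})R$. A combination of the rows vanishes as soon as it vanishes in a maximal independent set of columns. So if we look for a relation whose coefficients are polynomials in $x$ of degree less than $H$, we have $RH$ unknowns in $\F_p$ and at most $(1-2^{-k})R(H+2kJ)$ linear equations. For $H=k2^{k+1}J$ the unknowns outnumber the equations.
\end{proof}

Next comes the usual estimate for the vanishing of a Wronskian, in a form that applies to vectors.

\begin{lem}\label{lem:wronskian}
Let $R=J\rho$ and $v_1,\dots,v_R\in\F_p[x]^\rho$. Let $\Delta$ be the determinant whose $i$th column is obtained by stacking $v_i,\partial v_i,\dots,\partial^{J-1}v_i$. Given $\xi\in\F_p$, let $r_j$ be the dimension of the $\F_p$-span of the $v_i$ modulo $(x-\xi)^j$. Then
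\[
\ord_{x=\xi}\Delta\ge\sum_{j=1}^J(j\rho-r_j).
\]
\end{lem}

\begin{proof}
After an invertible $\F_p$-linear change of the $v_i$, we may assume that for each $j\le J$ at least $R-r_j$ of them are divisible by $(x-\xi)^j$. Their orders at $\xi$ then sum to at least $\sum_{j=1}^J(R-r_j)$. Each term in the expansion of $\Delta$ involves $\rho J(J-1)/2=\sum_{j=1}^J(R-j\rho)$ differentiations, and each differentiation lowers the order by at most one.
\end{proof}

We can now remove a factor. The idea is that at a typical point $x=-b$ with $b\in B_k$, an annihilator yields many recurrences among the first few Taylor coefficients of the remaining factors.

\begin{lem}\label{lem:descent}
Let $k\ge2$. Suppose there is an annihilator of type $(J,E)$ on $k$ factors whose coefficients are polynomials of degree less than $H$ in $x$. Put $\nu=\lceil E+2EH/m\rceil$, and assume that
\[
H\le p,\qquad \max\{J,2\nu\}\le\Lambda,\qquad m/2-E\ge k2^{k+1}.
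\]
Then there is an annihilator of type $(2\nu,2E)$ on the first $k-1$ factors.
\end{lem}

\begin{proof}
Let $\Lo$ be the annihilator, $L<J$ its order, and $\yy'=(y_2,\dots,y_{k-1})$. Regard the leading coefficient $c_L$ as a polynomial in $\yy'$, and let $c(x,y_k)$ be one of its nonzero coefficients. Call $b\in B_k$ \emph{good} if $c(x,b)$ is nonzero and vanishes to order at most $\nu$ at $x=-b$.

We first show that more than $m/2-E$ elements are good. The coefficients of $c$ with respect to $y_k$ span a space $V\subset\F_p[x]$ of dimension at most $E$. A basis of $V$ can be chosen with distinct degrees, all less than $H\le p$. Its Wronskian is nonzero, because the leading coefficient is a nonzero multiple of the Vandermonde determinant of those degrees, and it has degree less than $EH$. If $c(x,b)\ne0$ and $b$ is not good, we may take $c(x,b)$ as a basis element, and we see that the Wronskian vanishes at $-b$ to order greater than $\nu-E\ge2EH/m$. This happens for fewer than $m/2$ values of $b$, while $c(x,b)=0$ for fewer than $E$ values.

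Fix a good $b$, put $s=x+b$, and write
\[
\Lo|_{y_k=b}=\sum_{u,l\ge0}\gamma_{u,l}(\yy')\,s^u\partial^l,\qquad\gamma_{u,l}\in\F_p[\yy'].
\]
Let $\omega$ be the least value of $u-l$ for which $\gamma_{u,l}\ne0$. Since $b$ is good, $\omega\le\nu-L$. The indicial polynomial
\[
I(\theta,\yy')=\sum_{u-l=\omega}\gamma_{u,l}(\yy')\,(\theta)_l
\]
is nonzero, and every $l$ that occurs in it lies between $l_0=\max\{0,L-\nu\}$ and $L$. So $I$ is the product of $(\theta)_{l_0}$ and a polynomial of degree at most $\nu$ in $\theta$. For $0\le n<2\nu$, the integers $\lambda_k+n$ lie in $[J,p)$. They are therefore distinct modulo $p$, and none is a root of $(\theta)_{l_0}$. It follows that $I(\lambda_k+n,\yy')$ is a nonzero polynomial for all but at most $\nu$ of these $n$.

For $\bb\in B_1\times\dots\times B_{k-1}$, put $\bb'=(b_2,\dots,b_{k-1})$ and expand the product of the first $k-1$ factors as $g_\bb=\sum_ng_{\bb,n}s^n$. The specialized operator kills $s^{\lambda_k}g_\bb$. Taking the coefficient of $s^{\lambda_k+n+\omega}$ gives
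\begin{equation}\label{eq:recurrence}
I(\lambda_k+n,\bb')\,g_{\bb,n}+\sum_{n'<n}I_{n,n'}(\bb')\,g_{\bb,n'}=0,
\end{equation}
where the $I_{n,n'}\in\F_p[\yy']$ have degree less than $E$ and do not depend on $\bb$.

Put $\rho=(2E)^{k-2}$, and let $v_\bb\in\F_p[x]^\rho$ have coordinates $(\bb')^\ii g_\bb$, where all exponents are less than $2E$. Multiply~\eqref{eq:recurrence} by each of the $E^{k-2}$ monomials in $\bb'$ of degree less than $E$. This produces linear forms in the Taylor coefficients of order at most $n$ that vanish on every $v_\bb$. The forms arising from those $n$ with $I(\lambda_k+n,\yy')\ne0$ are linearly independent, as we see by considering the largest $n$ in a supposed relation. Hence, for any selection of the $v_\bb$ and for $\xi=-b$, the numbers in Lemma~\ref{lem:wronskian} satisfy
\[
j\rho-r_j\ge\max\{0,j-\nu\}\,E^{k-2}\qquad(1\le j\le2\nu).
\]

A minor of size $2\nu\rho$ of $M_{k-1}(2\nu,2E)$ is a determinant as in Lemma~\ref{lem:wronskian}, multiplied by factors $f_\bb^{2\nu}/g_\bb$. These factors are units at $x=-b$, because the $B_i$ are disjoint. The minor therefore vanishes at $-b$ to order greater than $\frac12\nu^2E^{k-2}$, and this is so for more than $k2^{k+1}$ values of $b$. But its degree is at most
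\[
2\nu\rho\cdot(k-1)2\nu<k2^k\nu^2E^{k-2}.
\]
So there is no nonzero minor of this size, and the rows of $M_{k-1}(2\nu,2E)$ are dependent.
\end{proof}

\begin{prop}\label{prop:zero}
For each $k\ge1$ there is a constant $C_k\ge1$ such that no annihilator of type $(J,E)$ on $k$ factors exists when
\[
C_kE\le m,\qquad C_kJE^{k-1}\le m^k,\qquad C_k(J+E)\le\Lambda.
\]
\end{prop}

\begin{proof}
For $k=1$ we take $C_1=1$. An annihilator would give a polynomial $\sum_{l<J}c_l(\lambda_1)_lz^l$ in $K[z]$ with the $m\ge J$ distinct roots $z=1/(x+b)$, $b\in B_1$. Since $(\lambda_1)_l\ne0$ in $\F_p$ for $l<J$, every $c_l$ would vanish.

Now let $k\ge2$, and suppose that there is an annihilator. Apply Lemma~\ref{lem:degree}, and then Lemma~\ref{lem:descent} with $2J$, $2E$, and $k2^{k+1}J$ in place of $J$, $E$, and $H$. Here $\nu\ll_kE+EJ/m\le E+J$, so the hypotheses of the latter lemma hold if $C_k$ is large. We obtain an annihilator of type $(2\nu,4E)$ on $k-1$ factors, and
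\[
2\nu(4E)^{k-2}\ll_kE^{k-1}+\frac{JE^{k-1}}m\le\frac{2m^{k-1}}{C_k}.
\]
If $C_k$ is large enough in terms of $k$ and $C_{k-1}$, this contradicts the case of $k-1$ factors.
\end{proof}

\section{Power nonresidues in a sumset modulo $p$}\label{sec:local}

We first put Proposition~\ref{prop:zero} into a form that treats all the variables alike. Let $k\ge2$ and $1\le d\le p/2$, let $B_1,\dots,B_k$ be as before, and put $\Omega=B_1\times\dots\times B_k$. With indeterminates $y_1,\dots,y_k$, set
\[
f=\prod_{i=1}^k(x+y_i),\qquad g=f^{-d},
\]
and let $W(J,E)$ be the $K$-span of the rational functions
\begin{equation}\label{eq:spanning}
\yy^\ii\,g^{-1}\partial^lg\qquad(l<J,\quad i_1,\dots,i_k<E).
\end{equation}
These lie in $K[\yy][1/f]$, so they can be evaluated at any $\yy=\bb\in\Omega$, and evaluation commutes with $\partial$. There are $JE^k$ functions in~\eqref{eq:spanning}. It is essential for us that their span is smaller than this by a factor of order $E$.

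\begin{lem}\label{lem:W}
Suppose that $E\le d/2$. Then $\dim_KW(J,E)\le(J+E)(2E)^{k-1}$. If moreover $(J+E,2E)$ satisfies the conditions of Proposition~\ref{prop:zero} with $\Lambda=d/2$, then no nonzero element of $W(J,E)$ vanishes on $\Omega$.
\end{lem}

\begin{proof}
Put $P=\prod_{i=2}^k(x+y_i)$ and $G_r=(x+y_1)^{E-r-d}P^{r-E-d}$ for $0\le r\le E$. Then
\[
\big(P\partial-(r-E-d)(\partial P)\big)G_r=(E-r-d)\,G_{r+1}\qquad(0\le r<E),
\]
and $E-r-d\ne0$ in $\F_p$. Also $(x+y_1)^{E-r}g=P^{E-r}G_r$. So each of the functions $(x+y_1)^jg$ with $j\le E$, and hence each $y_1^jg$ with $j\le E$, is the image of $G_0$ under an operator that is free of $y_1$, has order at most $E$, and has degree at most $E$ in $y_2,\dots,y_k$. Since $\yy^\ii\partial^lg=y_2^{i_2}\cdots y_k^{i_k}\partial^l(y_1^{i_1}g)$, every $w\in W(J,E)$ has the form $g^{-1}\Lo G_0$ with $\Lo$ of type $(J+E,2E)$. This gives the dimension bound.

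If $w\ne0$ vanishes on $\Omega$, then $\Lo$ is nonzero and kills $G_0$ at every $\bb\in\Omega$. Multiplication by $f^p$ commutes with $\Lo$. Thus $\Lo$ is an annihilator for the exponents $\lambda_1=p+E-d$ and $\lambda_2=\dots=\lambda_k=p-E-d$. These lie in $[d/2,p-d/2]$, so Proposition~\ref{prop:zero} is contradicted.
\end{proof}

The following proposition is our main tool.

\begin{prop}\label{prop:local}
For each $k\ge2$ there is a constant $C$ with the following property. Let $1\le d\le p/2$ and $E\ge1$ be integers, and let $A,B\subset\F_p$ with $\#B\ge CEd^{1/k}$. Suppose that for each $a\in A$, we have $(a+b)^d=1$ for all but at most $E/2$ elements $b\in B$. Then $\#A\le C\sqrt{d/E}$.
\end{prop}

\begin{proof}
We may assume that $A$ is nonempty. Then $\#B\le d+E/2$, and so $E\le2d/C$. Put $J=\lceil\sqrt{dE}\,\rceil$, so that
\[
E\le J\le2\sqrt{dE}\le3d/\sqrt C.
\]
Choose disjoint sets $B_1,\dots,B_k\subset B$ of size $m=\lfloor\#B/k\rfloor$. Since $m\ge(C/2k)Ed^{1/k}$, Lemma~\ref{lem:W} shows that for large $C$, evaluation on $\Omega$ is injective on $W(J+1,2E)$.

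Choose a basis $w_1,\dots,w_R$ of $W(J,E)$ from among the functions~\eqref{eq:spanning}. We claim that the $R+E^k$ functions
\begin{equation}\label{eq:columns}
f^Jw_1,\ \dots,\ f^Jw_R,\qquad\yy^\ii f^{J+d}\quad(i_1,\dots,i_k<E)
\end{equation}
have linearly independent restrictions to $\Omega$ over $K$. Suppose that $w=cf^d$ on $\Omega$, where $w\in W(J,E)$ and $c\in K[\yy]$ has degree less than $E$. Then $gw=c$ on $\Omega$, so
\[
g^{-1}\big(c\,\partial(gw)-(\partial c)\,gw\big)
\]
is an element of $W(J+1,2E)$ that vanishes on $\Omega$. It is therefore zero. If $w$ and $c$ were both nonzero, we would have $\partial(gw/c)=0$, and the order of $gw/c$ along $x+y_1=0$ would be divisible by $p$. But $(x+y_1)^Jw$ is a polynomial in $y_1$ of degree less than $J+E$. So that order lies between $-d-J-E$ and $-d+E$, and hence strictly between $-p$ and $0$. Thus one of $w$ and $c$ is zero. The other then vanishes on $\Omega$, and so is zero as well (for $c$, because $E\le m$). This proves the claim.

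Form the matrix whose columns are the restrictions of the functions~\eqref{eq:columns} to $\Omega$, and let $\Delta$ be a nonzero minor of size $R+E^k$. The entries are polynomials in $x$, of degree at most $kJ$ in the first $R$ columns and at most $k(J+d)$ in the others. By Lemma~\ref{lem:W},
\begin{equation}\label{eq:degDelta}
\deg\Delta\le kJ(J+E)(2E)^{k-1}+k(J+d)E^k\ll_kdE^k.
\end{equation}

Now fix $a\in A$. Let $U$ be the space of $\alpha\in\F_p[\yy]$ of degree less than $E$ that are divisible by $y_i-b$ whenever $b\in B_i$ and $(a+b)^d\ne1$. Then $\dim U\ge(E/2)^k$. If $\alpha\in U$ and $\bb\in\Omega$ satisfy $\alpha(\bb)\neq0$, then $g(x,\bb)$ is regular at $x=a$, with value $1$. For such $\bb$, the sum
\[
S(x)=\sum_{l<J}\frac{(a-x)^l}{l!}\,\partial^lg(x,\bb)
\]
satisfies $S(a)=1$ and $\partial S=(a-x)^{J-1}\partial^Jg(x,\bb)/(J-1)!$. As $J<p$, it follows that $S\equiv1$ modulo $(x-a)^J$. Multiplying by $\alpha f^{J+d}$, we find that at \emph{every} point of $\Omega$,
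\[
\alpha f^{J+d}\equiv f^J\sum_{l<J}\frac{(a-x)^l}{l!}\,\alpha\,g^{-1}\partial^lg\pmod{(x-a)^J}.
\]
Both sides are polynomials in $x$, and the right side is a $K$-linear combination of the first $R$ columns. Make an invertible $\F_p$-linear change of the last $E^k$ columns so that they include the $\alpha f^{J+d}$ for $\alpha$ in a basis of $U$, and then subtract these combinations. This multiplies $\Delta$ by a nonzero constant, and leaves a polynomial matrix with at least $(E/2)^k$ columns divisible by $(x-a)^J$.

Thus $\Delta$ vanishes to order at least $J(E/2)^k$ at every $a\in A$. Comparing with~\eqref{eq:degDelta} gives $\#A\ll_kd/J\le\sqrt{d/E}$, which is the assertion if $C$ is large enough.
\end{proof}

We shall use the proposition only through the next lemma.

\begin{lem}\label{lem:many}
Fix $h\ge2$ and $\delta>0$, and let $p\equiv1\pmod h$ be sufficiently large. Let $F$ be a bilinear polynomial over $\F_p$ with nonzero determinant. If $A,B\subset\F_p$ satisfy
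\[
\#B\ge p^\delta\qquad\text{and}\qquad(\#A)^2\,\#B\ge p^{1+\delta},
\]
then $F(a,b)$ is an $h$th power nonresidue for at least $p^{-\delta}\,\#A\,\#B$ pairs $(a,b)\in A\times B$.
\end{lem}

\begin{proof}
Suppose not, and note that $\#A\ge p^{\delta/2}$. At least half of the $a\in A$ give a nonresidue for at most $2p^{-\delta}\#B$ values of $b$. Write $F(x,y)=u(x)y+v(x)$ as in~\eqref{eq:F}, and put $d=(p-1)/h$. Among these $a$, at most one has $u(a)=0$, and on the rest $u(a)^d$ takes at most $h$ values. So there are $t\in\F_p^\times$ and a set $A'$ of $\gg_h\#A$ such elements on which $u(a)^d=t^d$. For $a\in A'$,
\[
F(a,b)^d=\bigg(\frac{t\,v(a)}{u(a)}+tb\bigg)^d,
\]
and this equals $1$ for all but at most $2p^{-\delta}\#B+1$ values of $b$. The map $a\mapsto tv(a)/u(a)$ is injective, because the determinant is nonzero.

Take $E=\lceil p^{-\delta/2}\#B\rceil$ and fix $k>\max\{2,4/\delta\}$. For large $p$, Proposition~\ref{prop:local} applies to the image of $A'$ and to $tB$. It gives $(\#A)^2\ll_{h,\delta}p/E\le p^{1+\delta/2}/\#B$, a contradiction.
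\end{proof}

\section{The least nonresidue averaged over a sumset}\label{sec:average}

Let $0<\theta\le\frac12$. We say that a finite set $\A$ of integers is \emph{$\theta$-spread modulo $p$} if at least $\theta\,\#\A$ of its elements lie in residue classes that each contain at most $p^{-1/3-\theta}\#\A$ elements of $\A$.

\begin{lem}\label{lem:oneprime}
Fix $0<\delta\le\theta\le\frac12$, and let $p$ be sufficiently large. If $\A$ and $\B$ are $\theta$-spread modulo $p$, then $(\frac{a+b}p)=-1$ for a proportion at least $p^{-2\delta}$ of the pairs in $\A\times\B$.
\end{lem}

\begin{proof}
Call the proportion of $\A$ in a residue class the weight of that class. The classes of weight less than $\theta/2p$ have total weight at most $\theta/2$. Dividing the weights between $\theta/2p$ and $p^{-1/3-\theta}$ into dyadic ranges, we find a set $A\subset\F_p$ of total weight $\gg_\theta1/\log p$ whose members have weights at most $p^{-1/3-\theta}$ and within a factor $2$ of one another. Thus $\#A\gg_\theta p^{1/3+\theta}/\log p$. Choose $B$ for $\B$ in the same way. Lemma~\ref{lem:many}, with $h=2$ and $F=x+y$, shows that the proportion in question is $\gg_\theta p^{-\delta}/\log^2p$.
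\end{proof}

The set of pairs that survive one prime is a union of product sets, one for each surviving pair of residue classes. This lets us apply Lemma~\ref{lem:oneprime} again, with a new prime for each product set.

\begin{lem}\label{lem:iterate}
Fix $0<\delta\le\theta\le\frac12$, let $y$ be sufficiently large, and let $S\ge1$. Suppose that any two sets of at least $S$ integers in $[-N,N]$ are $\theta$-spread modulo a common prime in $(y,2y]$. Then for all nonempty sets of integers $\A,\B\subset[-N,N]$ and every integer $t\ge1$, the proportion of pairs in $\A\times\B$ with $n_{a+b}>2y$ is at most
\[
\exp\big({-t}(2y)^{-2\delta}\big)+S(2y)^t\bigg(\frac1{\#\A}+\frac1{\#\B}\bigg).
\]
\end{lem}

\begin{proof}
We define successive partitions of $\A\times\B$ into product sets, starting at stage $0$ with the trivial partition. Call a cell $\A'\times\B'$ \emph{small} if $\min\{\#\A',\#\B'\}<S$. To pass to the next stage, leave the small cells alone. For each other cell, choose a prime $p\in(y,2y]$ modulo which $\A'$ and $\B'$ are both $\theta$-spread, and split the cell according to the residues of $a$ and $b$ modulo $p$. Mark the new cells on which $(\frac{a+b}p)=-1$, and let all subcells of a marked cell be marked. Every pair in a marked cell has $n_{a+b}\le2y$.

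Choose $(a,b)$ uniformly at random, and let $\A_j\times\B_j$ be its cell at stage $j$. Given that cell, the pair is uniformly distributed in it. By Lemma~\ref{lem:oneprime} and induction on $j$, the probability that the cell is neither small nor marked is at most $(1-(2y)^{-2\delta})^j$.

It remains to bound the probability that the cell at stage $t$ is small. Given the cell at stage $j$, the expectation of $\#\A_j/\#\A_{j+1}$ is the number of nonempty parts into which $\A_j$ is split, and this is at most $2y$. So the expectation of $\#\A/\#\A_t$ is at most $(2y)^t$. By Markov's inequality, $\#\A_t<S$ with probability at most $S(2y)^t/\#\A$. The same holds for $\B$.
\end{proof}

To check the hypothesis of Lemma~\ref{lem:iterate} for sparse sets, we use the observation behind the larger sieve.

\begin{lem}\label{lem:divisors}
Fix $h\ge2$, let $N\ge2$, and let $y$ be sufficiently large. A nonzero integer of absolute value at most $2N^2$ is divisible by a proportion $\ll_h(\log N)/y$ of the primes $p\equiv1\pmod h$ in $(y,2y]$.
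\end{lem}

\begin{proof}
There are $\gg_hy/\log y$ such primes, and at most $\log(2N^2)/\log y$ of them divide the integer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In each case we choose $y$, $S$, and $\theta$ so that Lemma~\ref{lem:iterate} applies.

For (a), take $S=y=\frac12(\log N)^{3/2+\epsilon}$. Then $(\log N)/y\ll y^{-1/3-2\theta}$, where $\theta=\frac13-\frac1{3+2\epsilon}>0$. Let $\A'\subset[-N,N]$ have at least $S$ elements, and let $\kappa_p$ be the probability that two independent random elements of $\A'$ are congruent modulo $p$. By Lemma~\ref{lem:divisors}, the mean of $\kappa_p$ over the primes in $(y,2y]$ is $\ll1/S+(\log N)/y$. So $\kappa_p\ll y^{-1/3-2\theta}$ for at least two thirds of these primes. Now $\kappa_p$ is also the mean, over $a\in\A'$, of the proportion of $\A'$ in the class of $a$. Hence at least half of $\A'$ lies in classes containing at most $2\kappa_p\#\A'$ elements each. For large $N$, the set $\A'$ is therefore $\theta$-spread modulo two thirds of the primes in $(y,2y]$, and any two such sets have one of these primes in common.

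For (b), take $y=3\log N$, $S=N^{1/3+\epsilon/2}$, and $\theta=\epsilon/5$, and put $r=\lceil\log(2N+1)/\log y\rceil$. Again let $\A'\subset[-N,N]$ have at least $S$ elements. If $\A'$ is not $\theta$-spread modulo $p$, then the residue of a random element of $\A'$ has entropy at most
\[
(\tfrac13+\theta)\log p+(\theta\log p+1).
\]
The first term bounds the contribution of the classes of weight greater than $p^{-1/3-\theta}$. The second bounds that of the other classes, whose total weight is less than $\theta$. An integer in $[-N,N]$ is determined by its residues modulo any $r$ primes exceeding $y$. So if $\A'$ failed to be $\theta$-spread modulo $r$ primes in $(y,2y]$, subadditivity of entropy would give
\[
\log S\le r\big((\tfrac13+2\theta)\log2y+1\big)=(\tfrac13+2\theta+o(1))\log N,
\]
which is false for large $N$. As $(y,2y]$ contains $(3+o(1))r$ primes, any two such sets are $\theta$-spread modulo a common one.

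In both cases $2y\le(\log N)^2$. We apply Lemma~\ref{lem:iterate} with $\delta=\min\{\theta,\epsilon/20\}$ and $t=\lfloor(\log N)^{\epsilon/2}\rfloor$. Then $t(2y)^{-2\delta}\ge\frac12(\log N)^{3\epsilon/10}$. Moreover $S(2y)^t/\min\{\#\A,\#\B\}\le\exp(-\frac12(\log N)^\epsilon)$ for large $N$. So the proportion of pairs with $n_{a+b}>2y$ is at most $\exp(-(\log N)^{\epsilon/4})$.
\end{proof}

For the mean value we need a pointwise bound, which we take from two sources. The first is the main theorem of the preprint~\cite{openai}. The second is due to Montgomery~\cite[Theorem 1, p.~164]{montgomery}.

\begin{prop}\label{prop:quoted}
Let $\chi$ be a nonprincipal character modulo $q$.
\begin{enumerate}
\item $L(s,\chi)$ has no zeros with real part greater than $\frac78$.
\item Suppose that $1/\log q<\eta\le\frac12$ and that $L(s,\chi)$ has no zeros $\beta+i\gamma$ with $\beta\ge1-\eta$ and $|\gamma|\le\eta^2\log q$. Then $n_\chi<(c\eta\log q)^{1/\eta}$, where $c$ is an absolute constant.
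\end{enumerate}
\end{prop}

\begin{proof}[Proof of Corollary~\ref{cor:mean}]
Proposition~\ref{prop:quoted}, with $\eta=\frac19$, gives $n_D\ll(\log N)^9$ for every nonsquare $D$ with $|D|\le2N$. By Theorem~\ref{thm:main}, the sum $a+b$ is a nonsquare for a proportion $1-o(1)$ of the pairs. The exceptional pairs therefore contribute $\ll(\log N)^9\exp(-(\log N)^{\epsilon/4})=o(1)$ to the average.
\end{proof}

\section{Perfect powers in sumsets and shifted product sets}\label{sec:powers}

When every value is a perfect power, one prime is enough, and so we can handle much smaller sets.

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
We may assume that $\epsilon\le1$ and, since interchanging the variables preserves the determinant, that $\#\A\ge\#\B$. Suppose that $\#\A\cdot\#\B\ge(\log N)^{1+\epsilon}$. If either set has more than $(\log N)^2$ elements, replace it by a subset of size $\lfloor(\log N)^2\rfloor$. This preserves all our assumptions.

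Put $y=C\,\#\A\log N$, where $C$ is large in terms of $h$, and choose a prime $p\equiv1\pmod h$ in $(y,2y]$ at random. By Lemma~\ref{lem:divisors}, the determinant of $F$ is divisible by $p$ with probability $\ll_h1/(C\,\#\A)$. The same is true of each difference of distinct elements of $\A$ or of $\B$. So the expected number of pairs of distinct congruent elements is $\ll_h\#\A/C$ in $\A$ and $\ll_h\#\B/C$ in $\B$. Hence there is a prime $p$, not dividing the determinant, for which the reductions $A,B\subset\F_p$ satisfy $\#A\ge\frac12\#\A$ and $\#B\ge\frac12\#\B$. For this prime,
\[
\#B\ge\tfrac12(\log N)^\epsilon,\qquad(\#A)^2\,\#B\ge\tfrac18\#\A\,(\log N)^{1+\epsilon}\gg_hp\,(\log N)^\epsilon.
\]
Since $\log N\le p\le(\log N)^4$, Lemma~\ref{lem:many} applies with $\delta=\epsilon/5$ when $N$ is large. It shows that some $F(a,b)$ is an $h$th power nonresidue modulo $p$, and so is not a perfect $h$th power.
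\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:EM}]
Let $F$ be $x+y$ or $xy+n$, where $0<|n|\le N$. Suppose that $\A\subset\{1,\dots,N\}$ and that $F(a,b)$ is a square for all distinct $a,b\in\A$. By Theorem~\ref{thm:powers}, for large $N$ the set $\A$ cannot contain two disjoint subsets with at least $(\log N)^{(1+\epsilon)/2}$ elements each (we may assume $\epsilon\le1$). Hence $\#\A\ll_\epsilon(\log2N)^{1/2+\epsilon}$ for all $N$, which gives (a).

For (b), Dujella~\cite[Theorem 1]{dujella} proved that a set with the property $D(n)$ has at most $21$ elements that are $\ge|n|^3$. We apply the bound just obtained, with $N=|n|^3$, to the remaining elements.
\end{proof}

We end with what these arguments leave open. They do not lower Ankeny's exponent for any individual character, and they do not reach the expected exponents, which are $1$ in Theorem~\ref{thm:main}(a) and $0$ in Corollary~\ref{cor:EM}. If the conclusion of Lemma~\ref{lem:many} held whenever $\#A,\#B\ge p^{\sigma+\delta}$, then the arguments of Sections~\ref{sec:average} and~\ref{sec:powers} would give the exponents $1/(1-\sigma)$ and $\sigma/(1-\sigma)$. Vinogradov's bound corresponds to $\sigma=\frac12$ and recovers the classical exponents $2$ and $1$. Section~\ref{sec:local} supplies $\sigma=\frac13$, and the Paley graph conjecture would supply $\sigma=0$.

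\end{document}
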